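\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{obs}[definition]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Prob}[1]{\mathbf{P} \left( #1 \right)}
\newcommand{\Expec}[1]{\mathbf{E} \left[ #1 \right]}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{\bf Near-Linear Gossip by Token Forwarding \\ in Connected Evolving Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the \emph{$k$-gossip} problem, $k$ tokens must reach all the $n$ nodes of a network. \emph{Token-forwarding} algorithms, which only store, copy and send tokens, solve it in $\Oh(n+k)$ rounds in a static network. It has been open whether they can come close to this bound in a \emph{connected evolving graph}, whose links change arbitrarily in every round.

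We show that centralized algorithms can, even if each node broadcasts only one token per round. We prove a general theorem that reduces gossip to a packing property of the individual snapshots, and we apply it in three settings.

\emph{Online}, against an oblivious adversary, $\Oh(n\log(2k)+k\log^3 n)$ rounds suffice with high probability. \emph{Offline}, $\Oh(n+k\log^2 n)$ rounds suffice, which is optimal for $k=\Oh(n/\log^2 n)$. For $k=n$, the best previous bound in both settings was $n^{3/2}$, up to logarithmic factors. Finally, if every snapshot has \emph{node expansion} $\alpha$, there is an offline schedule of $\Oh((k+1/\alpha)\log^2 n)$ rounds. All three bounds are tight up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

\textbf{Evolving graphs and Gossip.} An \emph{evolving graph} is a sequence $G_1,G_2,\dots$ of graphs, called \emph{snapshots}, on a common set of $n$ nodes. It is \emph{connected} if every snapshot is connected. No relation between consecutive snapshots is assumed. Since the work of Kuhn, Lynch and Oshman~\cite{KLO10}, this has been a standard worst-case model for mobile and unreliable networks.

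One of the basic tasks in this model is \emph{$k$-gossip}. There are $k$ tokens, each held at first by at least one node, and every node has to learn all of them. In round $t$, each node may broadcast one of the tokens it knows to its neighbors in $G_t$. Algorithms of this kind are called \emph{token-forwarding}. In a static network, pipelining takes $\Oh(n+k)$ rounds~\cite{T85}, which is optimal in the worst case. In a connected evolving graph, flooding the tokens one after another takes $\Oh(nk)$ rounds. Network coding recovers the static bound when tokens are long enough~\cite{H11,HK11}, but it requires nodes to combine tokens.

Dutta, Pandurangan, Rajaraman, Sun and Viola~\cite{DPRSV13} asked whether token forwarding can achieve a linear or near-linear bound in evolving graphs. They showed that it cannot if an adversary chooses each snapshot after seeing the broadcasts of that round: for $k\leqslant n$, one then needs $\Omega(nk/\log n)$ rounds (see also~\cite{HK12}). Augustine, Avin, Liaee, Pandurangan and Rajaraman~\cite{AALPR16} raised the same question for an \emph{oblivious} adversary, which fixes the whole sequence in advance. There the question has remained open even for centralized algorithms. With one broadcast per node and round, it was not even known whether a near-linear schedule always \emph{exists}.

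\medskip\noindent\textbf{Our results.} We answer the question affirmatively for centralized algorithms, both online and offline.

Our approach resembles the analysis of flooding by Clementi, Monti, Pasquale and Silvestri~\cite{CMPS11}. They isolate a property of a single snapshot, namely node expansion at a sequence of scales. A deterministic lemma shows that any sequence of snapshots with this property carries the informed set from each scale to the next. In a stationary process every snapshot is likely to have the property, so a union bound disposes of all dependence between rounds. Our online argument for many tokens has a similar structure. An adversarial sequence has no stationary distribution, but the algorithm can supply the randomness itself, by choosing the order in which nodes become informed.

The main task is to find the right snapshot property. Expansion guarantees many \emph{useful} transmissions of one token, but with many tokens a transmission may repeat what its receiver already knows. Disjoint routes avoid repetitions, but they are too slow: the center of a star can relay only one route per round. Tokens must therefore be copied on the way, and the changing topology may later steer all the copies to the same receiver.

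The property we use is the existence of disjoint \emph{spiders}, that is, trees with at most one branching node, joining informed nodes to the nodes that are to be informed next. We show that every round in which a receiver lies at the end of a leg of a spider gives it a new independent random token, however the spiders change between rounds. To this end, each node keeps a separate register for each receiver. All these registers of a node can start with the same content, so they can be filled once and for all in $\Oh(n)$ rounds.

Several ingredients are borrowed. Spiders were introduced by Klein and Ravi~\cite{KR95} for node-weighted Steiner trees. Informing random sets of doubling size, and computing flows in a time-expanded network, come from~\cite{DPRS11,DPRSV13}. Our way of filling the registers is a variant of the load-balancing routine of~\cite{AALPR16}. Letting branching nodes send random tokens is analogous to the random coloring by which Cheriyan and Salavatipour~\cite{CS07} pack Steiner trees in static graphs.

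\smallskip\noindent\emph{Online gossip.} Here the evolving graph is fixed in advance and revealed one snapshot at a time. A coordinator, who knows where the tokens are, sees $G_t$ and then chooses the broadcasts of round $t$. The centralized algorithm of~\cite{AALPR16} takes $\min\{nk,\widetilde{\Oh}((n+k)\sqrt n)\}$ rounds, in a model that allows one token per edge. (A tilde hides polylogarithmic factors.) The same paper proves that a natural distributed protocol needs $\widetilde\Omega(n^{3/2})$ rounds for $k=n$. We give a randomized centralized algorithm that takes
\[
\Oh\left(n\log(2k)+k\log^3 n\right)
\]
rounds with high probability (Theorem~\ref{thm:online}).

\smallskip\noindent\emph{Offline gossip.} Here the whole sequence is known beforehand. The best previous bound was $\Oh(n\min\{k,\sqrt{k\log n}\})$~\cite{DPRS11,DPRSV13}. A bound of $\Oh((n+k)\log^2 n)$ was known only in the stronger model where a node may send a different token to each neighbor~\cite{DPRSV13}. We obtain broadcast schedules of
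\[
\Oh\left(n+k\log^2 n\right)
\]
rounds (Theorem~\ref{thm:offline}). This is optimal for $k=\Oh(n/\log^2 n)$. For $k=o(n)$ it also improves the bound for the stronger model.

\smallskip\noindent\emph{Expanding evolving graphs.} If all snapshots have node expansion $\alpha\leqslant 1$, then one token floods in $\Oh(\alpha^{-1}\log n)$ rounds~\cite{CMPS11}, and repeating this for $k$ tokens multiplies the bound by $k$. We show that offline the two costs can be added instead: $\Oh((k+1/\alpha)\log^2 n)$ rounds suffice (Theorem~\ref{thm:exp}). The proof applies the backward growth argument of~\cite{CMPS11} to the cuts of a flow network. As a consequence we get a nearly tight bound for gossip among mobile radio stations that perform random walks.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:gen} contains the general theorem. Sections~\ref{sec:online} and~\ref{sec:offline} apply it to online and offline gossip, and Section~\ref{sec:exp} to expanding evolving graphs. Section~\ref{sec:concl} lists what remains open.

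\section{Connected evolving graphs: the general theorem}\label{sec:gen}

The node set is $[n]=\{1,\dots,n\}$, and all evolving graphs are connected. Logarithms are natural unless a base is shown. \emph{With high probability} (w.h.p.) means with probability at least $1-1/n$. We assume that $n$ exceeds a suitable absolute constant, since otherwise flooding the tokens one by one takes $\Oh(k)$ rounds. We also assume $k\leqslant n$, except where a statement says ``for every $k$''. A node is \emph{informed} if it knows all $k$ tokens.

\begin{definition}[Spider]
Let $G$ be a graph, and let $S$ and $Y$ be disjoint sets of nodes, called \emph{sources} and \emph{sinks}. An \emph{$(S,Y)$-spider} consists of a node $c$ (the \emph{center}), a path from a source to $c$ (the \emph{stem}), and any number of paths from $c$ to distinct sinks (the \emph{legs}). Any two of these paths share only $c$, and paths of length zero are allowed.

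\noindent An \emph{$(S,Y)$-packing} is a possibly empty family of node-disjoint $(S,Y)$-spiders. It \emph{serves} a sink $y$ if one of its legs ends at $y$.
\end{definition}

\noindent Stems and legs may pass through other sources and sinks, which then act as ordinary relays.

Our schedules move abstract objects, which we call \emph{packets}. Each packet has a \emph{label}: a uniformly random token, independent of the other labels and of all other random choices. To broadcast a packet means to broadcast its label. A node \emph{holds} the packets it has created or received, and only informed nodes create packets. Thus a node knows the label of every packet it holds. The movements of packets will never depend on their labels.

\begin{definition}[Primed network]
The network is \emph{primed} if every node $v$ holds two designated packets $a(v)$ and $b(v)$, and these $2n$ packets are distinct.
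\end{definition}

\begin{lemma}\label{lem:prime}
If some node $r$ is informed, then the network can be primed online in fewer than $2n$ rounds.
\end{lemma}
\proof Call a node $v$ \emph{full} if $a(v)$ is defined. At first $r$ creates a packet $a(r)$ and is the only full node. In each round, take a shortest path $r=v_0,\dots,v_q$ in the current snapshot from $r$ to the set of nodes that are not full. The nodes $v_0,\dots,v_{q-1}$ are full. Each $v_i$ with $i<q$ broadcasts $a(v_i)$, which becomes the new value of $a(v_{i+1})$, and $r$ creates a new packet $a(r)$. The designated packets remain distinct, and one more node is full. After $n-1$ rounds all nodes are full. Repeat the process with new packets to define the $b(v)$.
\qed

\noindent The next lemma is the core of the paper. It assumes nothing about how the packings of different rounds are related.

\begin{lemma}[Spiders and Packets: Deterministic case]\label{lem:det}
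Suppose the network is primed and all nodes of $S$ are informed. Let $F_1,\dots,F_T$ be $(S,Y)$-packings in the snapshots of the next $T$ rounds. Then there is a schedule for these rounds after which every sink $y$ holds at least
\[
|\{t \,:\, F_t \mbox{ serves } y\}|
\]
distinct packets. The $t$-th round of the schedule does not depend on $F_{t+1},\dots,F_T$.
\end{lemma}
\proof Every node $v$ has a \emph{common} register $A(v)$ and, for each sink $y$, a \emph{private} register $B_y(v)$. Each register contains one packet held by $v$. Initially
\[
A(v)=a(v) \qquad\mbox{and}\qquad B_y(v)=b(v)\ \mbox{ for all } y\in Y .
\]
In round $t$ we process all spiders of $F_t$ simultaneously. Every value read below is the one stored before the round.

Let $u_0,\dots,u_p$ be the stem of a spider, so that $u_0$ is a source and $u_p=c$ is the center. Every $u_i$ broadcasts $A(u_i)$. The source creates a new packet $z$, and we set
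\[
A(u_0)\leftarrow z, \qquad A(u_i)\leftarrow A(u_{i-1}) \quad (1\leqslant i\leqslant p).
\]
Let $c=w_0,w_1,\dots,w_q=y$ be a leg of the same spider. If $q=0$, we say that $y$ \emph{collects} the packet $A(c)$. If $q\geqslant1$, then $y$ collects $B_y(w_q)$, every $w_i$ with $0<i<q$ broadcasts $B_y(w_i)$, and we set
\[
B_y(w_1)\leftarrow A(c), \qquad B_y(w_i)\leftarrow B_y(w_{i-1}) \quad (2\leqslant i\leqslant q).
\]
All other registers are unchanged.

This is a valid round. A center broadcasts only $A(c)$, and every other node lies on at most one path of the packing. Each packet written into a register was either created at that node or broadcast by one of its neighbors. Moreover, a sink holds every packet that it collects.

Now fix a sink $y$. We show that the following invariant is maintained.
\begin{quote}
\emph{The contents of the $2n$ registers $A(v)$ and $B_y(v)$, $v\in[n]$, and the packets collected by $y$ so far, are pairwise distinct.}
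\end{quote}
It holds initially because the network is primed. If a spider serves $y$, then its effect on these registers is to shift the contents of
\[
A(u_0),\dots,A(u_p),\ B_y(w_1),\dots,B_y(w_q)
\]
one place to the right. A new packet enters on the left, and the rightmost packet leaves and is collected by $y$. If a spider does not serve $y$, then it changes no register $B_y(v)$. It shifts the contents of $A(u_0),\dots,A(u_p)$, again with a new packet entering, and the rightmost packet leaves the $2n$ registers under consideration. Different spiders act on disjoint sets of registers and create different packets. So the invariant is preserved.

Since $y$ collects one packet in each round in which it is served, the lemma follows.
\qed

\noindent We use the lemma once for each scale of the informed set. From now on let
\[
K=\lceil 5k\log n\rceil .
\]

\begin{definition}[Plan]
A \emph{plan} with \emph{root} $r$ consists of sets $\{r\}=S_0\subseteq S_1\subseteq\dots\subseteq S_L=[n]$, consecutive intervals of rounds $W_1,\dots,W_L$ and, for every $j$ and every $t\in W_j$, an $(S_{j-1},S_j\setminus S_{j-1})$-packing in $G_t$. The plan is \emph{complete} if, for every $j$, each node of $S_j\setminus S_{j-1}$ is served in at least $K$ rounds of $W_j$.
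\end{definition}

\begin{theorem}\label{thm:gen}
Fix an evolving graph and a complete plan. Suppose that, when $W_1$ begins, the root is informed and the network is primed. Run the schedule of Lemma~\ref{lem:det} in each interval $W_j$. Then, with probability at least $1-1/n^3$ over the labels, all nodes are informed at the end of $W_L$.
\end{theorem}
\proof At the start of each interval we reset the registers, using the same packets $a(v)$ and $b(v)$. We first define all movements of packets formally, as if the nodes of $S_{j-1}$ were informed when $W_j$ begins. In the actual execution, a node that is asked to broadcast a token it does not know stays silent.

In the formal schedule every node $y\neq r$ collects at least $K$ distinct packets, and which packets these are does not depend on the labels. So a given token is the label of none of them with probability at most
\[
\left(1-\frac1k\right)^K\leqslant e^{-K/k}\leqslant \frac1{n^5}.
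\]
There are at most $n^2$ pairs of a node and a token. Hence, with probability at least $1-1/n^3$, the packets collected by each node $y\neq r$ carry all $k$ labels.

Assume this event, and use induction on $j$. If $S_{j-1}$ is informed when $W_j$ begins, then the actual execution follows the formal schedule during $W_j$. Therefore $S_j$ is informed at the end of $W_j$.
\qed

\noindent All our packings come from the following partition of a single snapshot. For $m=2$ it is essentially the spider decomposition of~\cite{KR95}. If a tree has a designated center, its \emph{branches} are the components left by deleting the center.

\begin{lemma}\label{lem:trees}
Let $G$ be a connected graph, let $X$ be a set of nodes, and let $1\leqslant m\leqslant|X|$. In polynomial time one can find node-disjoint trees in $G$ that cover $X$, each with a center, such that every tree contains at least $m$ nodes of $X$ and every branch contains fewer than $m$.
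\end{lemma}
\proof Take a rooted spanning tree. While the remaining tree contains at least $m$ nodes of $X$, choose a deepest node $c$ whose subtree contains at least $m$ of them, and cut off this subtree with center $c$. By the choice of $c$, each branch contains fewer than $m$ nodes of $X$. If anything remains at the end, it is a tree that has fewer than $m$ nodes of $X$ and contains the parent of the last center. Attach it to that center as one more branch.
\qed

\section{Online gossip}\label{sec:online}

In this section the evolving graph is fixed before the algorithm tosses its coins, and $G_t$ is revealed at the start of round $t$. The sets $S_j$ must be chosen without knowing the future, so we choose them at random. Any given snapshot is then very likely to contain good packings. Let $m=\lceil 15\log n\rceil$.

\begin{theorem}\label{thm:snapshot}
Let $G$ be a connected graph on $[n]$ and let $r\in X\subseteq[n]$. Let $Y$ be a uniformly random subset of $X\setminus\{r\}$ of a given size at most $|X|/2$, and let $S=X\setminus Y$. With probability at least $1-1/n^5$, one can find in polynomial time a list of $2m$ $(S,Y)$-packings in $G$ such that every sink is served by at least one of them.
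\end{theorem}
\proof A path from a source to a sink is a spider with one leg and a stem of length zero. If $|X|<m$, use one such path as a packing for each sink, and complete the list with empty packings.

Otherwise apply Lemma~\ref{lem:trees} to $G$, $X$ and $m$. The trees do not depend on $Y$. Each of them contains at least $m$ nodes of $X$, so it contains no source with probability at most
\[
\left(\frac{|Y|}{|X|-1}\right)^m\leqslant\left(\frac23\right)^m\leqslant\frac1{n^6},
\]
where we used $|X|\geqslant m\geqslant4$. Thus all trees contain a source with probability at least $1-1/n^5$.

\begin{quote}
\begin{claim}
If a tree contains a source, then it contains a list of at most $2m$ spiders that together serve all its sinks.
\end{claim}
\proof Let $c$ be the center of the tree and $s$ a source in it. If $s\neq c$, the branch of $s$ contains fewer than $m$ sinks. Serve each of them by a separate spider, namely the tree path from $s$.

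In each branch that does not contain $s$, number the sinks starting from $1$. For $i=1,\dots,m$, form a spider with center $c$ whose stem is the tree path from $s$ to $c$. Give it a leg to the $i$-th sink of each of these branches that has one, and a leg of length zero if $c$ is a sink. Apart from $c$, these paths lie in different branches, so they form a spider.
\qed
\end{quote}

\noindent The $i$-th packing consists of the $i$-th spider, if there is one, in the list of each tree.
\qed

\noindent Before following a plan we must inform its root. This can be done deterministically.

\begin{lemma}\label{lem:gather}
Any given node $r$ can be informed online within $n(2+\log k)$ rounds.
\end{lemma}
\proof Give every node other than $r$ one slot, initially empty. In a given round, let $J$ be the set of tokens that $r$ does not know, and choose a token of $J$ that occupies the fewest slots. It occupies at most $n/|J|$ of them. Take a path $v_0,\dots,v_q=r$ in the current snapshot, where $v_0$ is an initial holder of the chosen token. Every $v_i$ with $i<q$ broadcasts the content of its slot, if any. The contents of these slots, empty or not, move one step along the path, and a new copy of the chosen token is put in the slot of $v_0$.

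A copy leaves the slots only by reaching $r$. So, as long as a token belongs to $J$, the number of slots it occupies equals the number of times it has been chosen.

List the tokens initially unknown to $r$ in reverse order of their arrival at $r$, breaking ties arbitrarily. Whenever the $j$-th token of the list is chosen, we have $|J|\geqslant j$. It is therefore chosen at most $n/j+1$ times. The number of rounds is at most
\[
\sum_{j=1}^k\left(\frac nj+1\right)\leqslant n(1+\log k)+k\leqslant n(2+\log k).
\]
\qed

\noindent We now combine these facts with Theorem~\ref{thm:gen}.

\begin{theorem}\label{thm:online}
For every $k$, there is a randomized centralized online algorithm that, on every connected evolving graph fixed in advance, completes $k$-gossip w.h.p.\ within
\[
\Oh\left(n\log(2k)+k\log^3 n\right)
\]
rounds. If some node initially holds all tokens, the bound is $\Oh(n+k\log^3 n)$. The algorithm runs in polynomial time.
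\end{theorem}
\proof First let $k\leqslant n$. Fix a node $r$, choosing an informed one if there is one. If $r$ is not informed, inform it by Lemma~\ref{lem:gather}. Then prime the network by Lemma~\ref{lem:prime}. We pad these stages with idle rounds, so that their lengths are fixed.

Order the nodes with $r$ first and the others uniformly at random. Let $L=\lceil\log_2 n\rceil$, and let $S_j$ consist of the first $\min\{2^j,n\}$ nodes. Let $W_1,\dots,W_L$ be the next $L$ intervals of $8mK$ rounds each. Together they have $\Oh(k\log^3 n)$ rounds, and in particular at most $n^2$.

Fix $j$ and $t\in W_j$. Given $S_j$, the set $S_j\setminus S_{j-1}$ is a uniformly random subset of $S_j\setminus\{r\}$ of a fixed size at most $|S_j|/2$. Since $G_t$ does not depend on the order, Theorem~\ref{thm:snapshot} applies. By the union bound, with probability at least $1-1/n^3$ it provides a list of $2m$ packings in every round of every interval. Fix an order for which this happens.

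In each round the algorithm picks one packing of the list uniformly at random, independently of the other rounds. The number of rounds of $W_j$ in which a given sink is served then dominates a binomial variable with mean $8mK/(2m)=4K$. By Chernoff's bound, this number is smaller than $K$ with probability at most
\[
\exp\left(-\frac12\left(\frac34\right)^2 4K\right)\leqslant e^{-K}\leqslant\frac1{n^5}.
\]
So the plan is complete with probability at least $1-1/n^4$.

The plan is independent of the labels, and the schedule of Lemma~\ref{lem:det} can be followed online. By Theorem~\ref{thm:gen}, the total probability of failure is at most $2/n^3+1/n^4\leqslant1/n^2$.

For $k>n$, split the tokens into $b=\lceil k/n\rceil$ batches of at most $n$ tokens. Run the algorithm on one batch after another, repeating a run with fresh coins whenever it fails. Each run lasts $\Oh(n\log^3 n)$ rounds and fails with probability at most $1/n^2$, whatever happened before. By Markov's inequality, more than $b$ of the first $2b$ runs fail with probability at most $2/n^2$. Hence $\Oh(k\log^3 n)$ rounds suffice w.h.p.
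\qed

\section{Offline gossip}\label{sec:offline}

When the snapshots are known beforehand, we can choose the sets $S_j$ backward in time. At each scale we take as sinks only nodes that are served in a constant fraction of the rounds. This saves a logarithmic factor.

\begin{theorem}\label{thm:plan}
Let $L=\lceil7\log n\rceil$. In a connected evolving graph, any $L$ consecutive intervals of $4K$ rounds each support a complete plan. It can be found in expected polynomial time.
\end{theorem}
\proof We first treat a single interval.

\begin{quote}
\begin{claim}\label{claim:shrink}
Let $W$ be an interval of $4K$ rounds and let $X\subseteq[n]$ with $|X|\geqslant2$. Then there are a proper subset $Y$ of $X$ with $|Y|\geqslant|X|/7$ and an $(X\setminus Y,Y)$-packing in each $G_t$, $t\in W$, such that every node of $Y$ is served at least $K$ times.
\end{claim}
\proof For each $t\in W$, apply Lemma~\ref{lem:trees} to $G_t$ and $X$ with $m=2$. For each $x\in X$, fix a \emph{partner} $x_t\in X\setminus\{x\}$ in the same tree as $x$.

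Color the nodes of $X$ red or blue, independently and uniformly. Let $\varphi(x)$ be the fraction of rounds $t\in W$ for which $x_t$ is red. Since $\varphi(x)\leqslant1$ and $\Expec{\varphi(x)}=1/2$, we have $\Prob{\varphi(x)\geqslant1/4}\geqslant1/3$. Also, $\varphi(x)$ is independent of the color of $x$. So the set
\[
Y=\{x\in X \,:\, x \mbox{ is blue and } \varphi(x)\geqslant1/4\}
\]
has expected size at least $|X|/6$. As $|Y|\leqslant|X|$, it follows that $|Y|\geqslant|X|/7$ with probability at least $1/36$. Repeat the coloring until this holds. Then $Y$ is not empty, so some node is red and $Y\neq X$.

In each round, form one spider in every tree that contains a red node. Its stem is the tree path from a red node to the center, and its legs are the tree paths from the center to the nodes of $Y$ in the tree. Every branch contains at most one node of $X$, so these paths share only the center. A node $y\in Y$ is served whenever its partner is red, hence at least $|W|/4=K$ times.
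\qed
\end{quote}

\noindent Set $S_L=[n]$. For $j=L,\dots,1$, if $|S_j|\geqslant2$, apply Claim~\ref{claim:shrink} to $W_j$ and $X=S_j$, and set $S_{j-1}=S_j\setminus Y$. If $|S_j|=1$, set $S_{j-1}=S_j$ and use empty packings. The sets are never empty, and they shrink by a factor $6/7$ or better until they have one element. Since $n(6/7)^L\leqslant ne^{-L/7}\leqslant1$, the set $S_0$ consists of a single node.
\qed

\noindent Offline, any given node can be informed within $\Oh(n)$ rounds when $k\leqslant n$. This is Lemma~7 of~\cite{DPRS11}, and it also follows from Lemma~\ref{lem:flow} below.

\begin{theorem}\label{thm:offline}
For every $k$, every connected evolving graph and every initial placement of the tokens, there is a $k$-gossip schedule of
\[
\Oh\left(n+k\log^2 n\right)
\]
rounds. It can be found in expected polynomial time.
\end{theorem}
\proof Let $k\leqslant n$. Reserve $\Oh(n)$ initial rounds, enough to inform any given node and then to prime the network. Apply Theorem~\ref{thm:plan} to the next $4KL=\Oh(k\log^2 n)$ rounds. Use the reserved rounds to inform the root of this plan and to run Lemma~\ref{lem:prime}. By Theorem~\ref{thm:gen}, random labels give a correct schedule with probability at least $1-1/n^3$. We test it by simulation and draw new labels if it fails.

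For $k>n$, treat $\lceil k/n\rceil$ batches of at most $n$ tokens one after another.
\qed

\noindent On a static path with all tokens at one end, gossip takes at least $\max\{n-1,k\}$ rounds. So Theorems~\ref{thm:online} and~\ref{thm:offline} are always tight up to polylogarithmic factors, and in a wide range they are tight up to constants.

\begin{cor}
If $k=\Oh(n/\log^2 n)$, the worst-case offline gossip time in connected evolving graphs is $\Theta(n)$. If $k=\Oh(n/\log^3 n)$ and all tokens start at one node, the same holds for randomized centralized online algorithms against an oblivious adversary.
\end{cor}

\section{Expanding evolving graphs}\label{sec:exp}

For a set $U$ of nodes, let $N(U)$ be the set of nodes outside $U$ that have a neighbor in $U$. We write $N_t(U)$ for this set in $G_t$.

\begin{definition}[Expander]
A graph on $[n]$ is an \emph{$\alpha$-expander} if $|N(U)|\geqslant\alpha|U|$ whenever $|U|\leqslant n/2$.
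\end{definition}

\noindent In the terminology of~\cite{CMPS11} this is an $(n/2,\alpha)$-expander. A graph is connected exactly when it is a $(2/n)$-expander, so we assume $2/n\leqslant\alpha\leqslant1$. In an $\alpha$-expander every set $U$ satisfies
\begin{equation}\label{eq:both}
|N(U)|\geqslant\frac\alpha2\min\{|U|,\,n-|U|\}.
\end{equation}
Indeed, if $|U|>n/2$, then the set $Z=[n]\setminus(U\cup N(U))$ has $N(Z)\subseteq N(U)$. Hence $|N(U)|\geqslant\alpha(n-|U|-|N(U)|)$, which gives~(\ref{eq:both}).

The term $n$ in Theorem~\ref{thm:offline} comes only from informing the root and priming the network. We speed up both steps by means of flows. A \emph{route} is a walk that, in each round, either waits or crosses an edge of the current snapshot. A family of routes is \emph{compatible} if at most one route leaves each node in each round. Compatible routes can carry one token or packet each, all at the same time. For a function $f$ on nodes, we write $f(U)=\sum_{v\in U}f(v)$.

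\begin{lemma}[Flows and Expansion]\label{lem:flow}
Give each node $v$ a supply $\sigma(v)\in\mathbb N\cup\{\infty\}$ and a demand $\tau(v)\in\mathbb N$. Let $D>0$, and let $G_1,\dots,G_T$ be $\alpha$-expanders, where $T\geqslant2D+\min\{n,\,9\alpha^{-1}\log n\}$. Suppose that
\begin{equation}\label{eq:cut}
\tau(U)\leqslant\sigma(U)+D\,|N_t(U)| \qquad\mbox{for all } U\subseteq[n] \mbox{ and all } t.
\end{equation}
Then there is a compatible family of routes in these $T$ rounds such that at most $\sigma(v)$ routes start, and exactly $\tau(v)$ routes end, at each node $v$.
\end{lemma}
\proof We use the time-expanded network of~\cite{DPRS11}. For each node $v$ it has vertices $v_0,\dots,v_T$ and $v'_1,\dots,v'_T$. There are arcs $v_{t-1}\to v'_t$ of capacity one, arcs $v_{t-1}\to v_t$ of infinite capacity, and arcs $v'_t\to w_t$ of infinite capacity for all neighbors $w$ of $v$ in $G_t$. A super-source has an arc of capacity $\sigma(v)$ to each $v_0$. Each $v_T$ has an arc of capacity $\tau(v)$ to a super-sink. An integral flow of value $\tau([n])$ decomposes into the required routes. So it suffices to show that every finite cut has capacity at least $\tau([n])$.

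Given such a cut, let $U_t$ be the set of nodes $v$ with $v_t$ on the side of the super-sink. No infinite arc is cut, so $U_0\supseteq U_1\supseteq\dots\supseteq U_T$, and the arc $v_{t-1}\to v'_t$ is cut for every $v\in N_t(U_t)\setminus U_{t-1}$. The capacity is thus at least
\[
\sigma(U_0)+\tau([n]\setminus U_T)+\sum_{t=1}^T|N_t(U_t)\setminus U_{t-1}| .
\]
We must show that the last sum is at least $\delta=\tau(U_T)-\sigma(U_0)$, and we may assume $\delta>0$. For every $t\geqslant1$, condition~(\ref{eq:cut}) gives
\[
D\,|N_t(U_t)|\geqslant\tau(U_t)-\sigma(U_t)\geqslant\delta .
\]
Also $U_T\neq\emptyset$, and $U_0\neq[n]$ because~(\ref{eq:cut}) gives $\tau([n])\leqslant\sigma([n])$.

Call round $t$ \emph{fast} if at least half of $N_t(U_t)$ lies in $U_{t-1}$. In a fast round, by~(\ref{eq:both}),
\[
|U_{t-1}|\geqslant|U_t|+\frac\alpha4\min\{|U_t|,\,n-|U_t|\}>|U_t| .
\]
In particular, there are at most $n$ fast rounds. For a second bound, we follow the sets backward in time, as in~\cite[Lemma~2.4]{CMPS11}. A fast round with $|U_t|\leqslant n/2$ multiplies the size of the set by at least $1+\alpha/4\geqslant e^{\alpha/5}$. A fast round with $|U_t|>n/2$ multiplies the size of its complement by at most $1-\alpha/4\leqslant e^{-\alpha/4}$. Both sizes are monotone and stay between $1$ and $n$. So there are at most $(5+4)\alpha^{-1}\log n$ fast rounds.

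At least $2D$ rounds are therefore not fast. Each of them contributes at least $\delta/(2D)$ to the sum.
\qed

\noindent To inform a node $r$, place one unit of supply at a holder of each token and a demand of $k$ at $r$. Connectivity gives~(\ref{eq:cut}) with $D=k$. To get many routes running in parallel, we need a set of nodes that no small separator splits evenly. A random set has this property. Let $\lambda=\lceil60\log n\rceil$.

\begin{lemma}\label{lem:linked}
Let $G$ be an $\alpha$-expander, and let $X$ be a uniformly random set of $\lceil\alpha n\rceil$ nodes. With probability at least $1-1/n^5$, every set $U$ with $\emptyset\neq U\neq[n]$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $|U|\leqslant\lambda|N(U)|/\alpha$ and $|U\cap X|\leqslant\lambda|N(U)|$;
\item $|X\setminus U|\leqslant\lambda|N(U)|$.
\end{enumerate}
\end{lemma}
\proof Let $B$ be a nonempty set of nodes. Call a component of $G-B$ \emph{small} if it has at most $n/2$ nodes, and let $C(B)$ be the union of $B$ and all small components.

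\begin{quote}
\begin{claim}\label{claim:small}
$|C(B)|\leqslant4|B|/\alpha$.
\end{claim}
\proof Any union $Z$ of components of $G-B$ has $N(Z)\subseteq B$. If the small components have at most $n/2$ nodes in total, this gives $|C(B)|\leqslant|B|+|B|/\alpha\leqslant2|B|/\alpha$. Otherwise some union of small components has between $n/4$ and $n/2$ nodes: take one small component with at least $n/4$ nodes or, if there is none, add small components until $n/4$ is reached. Then $|B|\geqslant\alpha n/4$, so $|C(B)|\leqslant n\leqslant4|B|/\alpha$.
\qed
\end{quote}

\noindent A given set of $j$ nodes is contained in $X$ with probability at most $(2\alpha)^j$. With $b=|B|$, Claim~\ref{claim:small} and $\lambda\geqslant8e^2$ give
\[
\Prob{|X\cap C(B)|\geqslant\lambda b}\leqslant\binom{|C(B)|}{\lambda b}(2\alpha)^{\lambda b}\leqslant\left(\frac{8e}{\lambda}\right)^{\lambda b}\leqslant e^{-\lambda b}\leqslant n^{-60b}.
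\]
There are at most $n^b$ sets of size $b$. So, with probability at least $1-1/n^5$, we have $|X\cap C(B)|\leqslant\lambda|B|$ for all nonempty $B$.

Assume this event. Given $U$, let $B=N(U)$, which is nonempty. The set $U$ is a union of components of $G-B$. If all of them are small, then $U\subseteq C(B)$ and (a) holds. Otherwise $U$ contains the only component that is not small. Then $[n]\setminus U\subseteq C(B)$ and (b) holds.
\qed

\begin{theorem}\label{thm:exp}
For every $k$, there is a number
\[
T=\Oh\left(\left(k+\frac1\alpha\right)\log^2 n\right)
\]
such that, if $G_1,\dots,G_T$ are $\alpha$-expanders, then every initial placement of the tokens has a $k$-gossip schedule of $T$ rounds. It can be found in expected polynomial time.
\end{theorem}
\proof Since $1/\alpha\leqslant n$, batches reduce the problem to $k\leqslant n$, and then $T\leqslant n^2$. By the union bound, a random set $X$ of $\lceil\alpha n\rceil$ nodes satisfies the conclusion of Lemma~\ref{lem:linked} in all of $G_1,\dots,G_T$ with probability at least $1-1/n^3$. Fix such a set.

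The schedule has four stages, whose lengths are fixed in advance. The first three use Lemma~\ref{lem:flow}; supplies and demands that are not mentioned are zero.

\smallskip\noindent\emph{Informing $X$.} Inform one node of $X$, using $D=k$. Then, while the set $S\subseteq X$ informed so far is not all of $X$, choose $Y\subseteq X\setminus S$ of size $\min\{|S|,|X\setminus S|\}$. Give each node of $S$ infinite supply, and each node of $Y$ demand $k$. Condition~(\ref{eq:cut}) needs checking only for nonempty $U$ disjoint from $S$. In case (a) we have $|U\cap Y|\leqslant\lambda|N_t(U)|$. In case (b) we have
\[
|U\cap Y|\leqslant|S|\leqslant|X\setminus U|\leqslant\lambda|N_t(U)| .
\]
So~(\ref{eq:cut}) holds with $D=k\lambda$. Send the $k$ tokens along the $k$ routes that end at each node of $Y$. After $\Oh(\log n)$ such steps $X$ is informed. The stage takes $\Oh((k+1/\alpha)\log^2 n)$ rounds.

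\smallskip\noindent\emph{Priming.} Give each node of $X$ infinite supply, and every node demand $2$. Let $U$ be nonempty and disjoint from $X$. In case (a) we have $|U|\leqslant\lambda|N_t(U)|/\alpha$. In case (b) we have $\alpha n\leqslant|X|\leqslant\lambda|N_t(U)|$, which implies the same inequality. So~(\ref{eq:cut}) holds with $D=2\lambda/\alpha$. Sending a new packet along each route primes the network in $\Oh(\alpha^{-1}\log n)$ rounds.

\smallskip\noindent\emph{Informing the root.} Apply Theorem~\ref{thm:plan} to the rounds of the last stage. Inform the root of this plan, using $D=k$.

\smallskip\noindent\emph{Following the plan.} By Theorem~\ref{thm:gen}, suitable labels inform all nodes in $\Oh(k\log^2 n)$ further rounds.

\smallskip\noindent To find the schedule, draw $X$ and the labels, compute the flows and the plan, and start again if any step fails.
\qed

\noindent Neither term of this bound can be removed.

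\begin{obs}
For $2/n\leqslant\alpha\leqslant1$, there is a static $\alpha$-expander on which $k$-gossip needs $\Omega(k+1/\alpha)$ rounds for some initial placement.
\end{obs}
\proof Let $d=\lceil\alpha n\rceil$, and join distinct nodes $u,v\in[n]$ if $|u-v|\leqslant d$. Deleting fewer than $d$ nodes does not disconnect this graph. Hence, for $1\leqslant|U|\leqslant n/2$, we have $|N(U)|\geqslant\min\{d,n-|U|\}\geqslant\alpha|U|$. Place all tokens at node $1$. It needs $k$ rounds to broadcast them, and node $n$ is at distance at least $(n-1)/d=\Omega(1/\alpha)$ from it.
\qed

\noindent Finally, consider the stationary \emph{geometric Markovian evolving graphs} of~\cite{CMPS11}. Here $n$ nodes perform independent stationary random walks, with steps of length at most $\rho$, on a grid in a square of side $\sqrt n$. Two nodes are adjacent when their distance is at most $R$. Let $c\sqrt{\log n}\leqslant R\leqslant\sqrt n$ for a large enough constant $c$. Theorem~3.2 of~\cite{CMPS11} shows that each snapshot is an $\Omega(R/\sqrt n)$-expander with probability at least $1-1/n^2$. Theorem~3.5 of that paper shows that, w.h.p., flooding from some node takes $\Omega(\sqrt n/(R+\rho))$ rounds. Theorem~\ref{thm:exp} and a union bound over its $\Oh(n\log^2 n)$ rounds give the following.

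\begin{cor}
Let $R$ be as above, let $\rho=\Oh(R)$ and let $k\leqslant n$. With probability $1-\Oh(n^{-1}\log^2 n)$, the offline $k$-gossip time of a stationary geometric Markovian evolving graph, for the worst initial placement, is
\[
\Omega\left(k+\frac{\sqrt n}{R}\right) \qquad\mbox{and}\qquad \Oh\left(\left(k+\frac{\sqrt n}{R}\right)\log^2 n\right).
\]
\end{cor}

\section{Conclusions}\label{sec:concl}

For centralized token forwarding, arbitrary changes of a connected topology cost only a polylogarithmic factor over the static worst case, provided that they do not react to the algorithm. In particular, in this setting network coding can improve the worst-case gossip time by at most a polylogarithmic factor.

Our online algorithm needs a coordinator who sees the whole current snapshot. We do not settle whether a \emph{distributed} token-forwarding algorithm can finish in near-linear time against an oblivious adversary. Theorem~\ref{thm:online} does show that any polynomially larger lower bound must exploit the limited knowledge of the nodes, since ignorance of the future is not enough.

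Two further questions are whether the bound of Theorem~\ref{thm:exp} can be reached online up to polylogarithmic factors, and whether every connected evolving graph has an offline schedule of $\Oh(n+k)$ rounds.

\end{document}
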